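# Poisson bounds for Dirichlet-to-Neumann operators of complex elliptic systems: Dini domains and complex time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish Poisson bounds for the Dirichlet-to-Neumann semigroup of an elliptic system with complex Dini continuous principal coefficients on a bounded $C^{1,\mathrm{Dini}}$-domain. The scalar Hölder case answers a question of ter Elst and Ouhabaz. The Dini condition is optimal, both for the boundary and for the coefficients. For self-adjoint systems the bounds hold on the whole right half-plane, with the optimal dependence on the argument of time. The proof rests on a necessary and sufficient condition for Poisson bounds, valid for measurable coefficients on any bounded Lipschitz domain.

## 1. Introduction

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be a bounded open set whose boundary $\Gamma$ is Lipschitz and carries the surface measure. Fix $m\in\mathbb N$ and $c_{kl},b_k,c_k,V\in L_\infty(\Omega,\mathbb C^{m\times m})$. For $\mathbb C^m$-valued $u,v\in W^{1,2}(\Omega)$ put
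$$
\mathfrak a(u,v)=\int_\Omega\sum_{k,l}\langle c_{kl}\partial_lu,\partial_kv\rangle+\sum_k\big(\langle b_ku,\partial_kv\rangle+\langle c_k\partial_ku,v\rangle\big)+\langle Vu,v\rangle .
$$
We make two standing assumptions. The first is Gårding's inequality: there are $\mu,M>0$ with
$$
\operatorname{Re}\mathfrak a(u,u)\ge\mu\|\nabla u\|_2^2-M\|u\|_2^2\qquad(u\in W^{1,2}(\Omega)).\tag{1.1}
$$
It follows from the usual pointwise ellipticity condition, and by Korn's inequality it holds for linear elasticity. The second is $0\notin\sigma(A_D)$, where $A_D$ is the operator associated with the restriction of $\mathfrak a$ to $W^{1,2}_0(\Omega)$.

Each $\varphi\in H^{1/2}(\Gamma)$ is then the trace of a unique $\gamma\varphi\in W^{1,2}(\Omega)$ such that $\mathfrak a(\gamma\varphi,\cdot)$ vanishes on $W^{1,2}_0(\Omega)$. The Dirichlet-to-Neumann operator $\mathcal N$ is the operator in $L_2(\Gamma)$ associated with the form $\mathfrak b(\varphi,\psi)=\mathfrak a(\gamma\varphi,\gamma\psi)$. The semigroup $S_z=e^{-z\mathcal N}$ is holomorphic on $L_2(\Gamma)$. Let $\theta_0\in(0,\frac\pi2]$ be its angle and let $\lambda_1=\inf\operatorname{Re}\sigma(\mathcal N)$. We say that $S$ has *Poisson bounds* if it has a kernel $K$ with
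$$
|K_t(x,y)|\le c\,t^{-(d-1)}\Big(1+\frac{|x-y|}t\Big)^{-d}\qquad(0<t\le1).\tag{P}
$$

For smooth domains such bounds are due to ter Elst and Ouhabaz [EO1] and to Gimperlein and Grubb [GG]. In [EO2] ter Elst and Ouhabaz treated $C^{1+\kappa}$-domains, with $m=1$, real symmetric Hölder continuous $c_{kl}$ and a real potential. They passed to complex time in [EO3], with an unspecified constant on each proper subsector of the half-plane. In [EO4] they allowed real non-symmetric Hölder coefficients and first-order terms, and they posed the case of complex coefficients as an open problem. For real symmetric systems Bechtel and Ouhabaz [BO] obtained $L_p$–$L_q$ off-diagonal bounds of order one.

Our main result is the following. The classes $C^\omega$ and $C^{1,\omega}$ are recalled at the end of this section.

**Theorem 1.1.** *Let $\omega$ be a Dini modulus. Suppose that $\Gamma$ is of class $C^{1,\omega}$ and that $c_{kl}\in C^\omega$ for all $k,l$. Then $S_z$ has a continuous kernel $K_z$, and the following estimates hold for all $x,y\in\Gamma$.*

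*(a) For every $\lambda<\lambda_1$ there is a $c>0$ such that*
$$
|K_t(x,y)|\le c\,(t\wedge1)^{-(d-1)}e^{-\lambda t}\Big(1+\frac{|x-y|}t\Big)^{-d}\qquad(t>0).
$$

*(b) For every $\theta\in(0,\theta_0)$ there is a $c>0$ such that*
$$
|K_z(x,y)|\le c\,|z|^{-(d-1)}e^{c|z|}\Big(1+\frac{|x-y|}{|z|}\Big)^{-d}\qquad(z\ne0,\ |\arg z|\le\theta).
$$

*(c) If $\mathcal N$ is self-adjoint, then there is a $c>0$ such that*
$$
|K_z(x,y)|\le c\,(\operatorname{Re}z\wedge1)^{-(d-1)}e^{-\lambda_1\operatorname{Re}z}\Big(1+\frac{|x-y|}{|z|}\Big)^{-d}\qquad(\operatorname{Re}z>0).
$$

No regularity is required of $b_k$, $c_k$ and $V$. The constant in (c) does not depend on $\arg z$, so the loss near the imaginary axis is $(\cos\arg z)^{-(d-1)}$. The bounds of [EO1] and [GG] for smooth domains contain larger powers. The power $d-1$ is optimal. Indeed, for the Laplacian on the unit ball $\sigma(\mathcal N)=\mathbb N_0$, so $K_{s+2\pi i}(x,x)=K_s(x,x)\approx s^{-(d-1)}$ as $s\downarrow0$.

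Theorem 1.1 is derived from a characterisation of (P) by two conditions. The first is the on-diagonal bound
$$
\|S_t\|_{1\to\infty}\le c\,t^{-(d-1)}\qquad(0<t\le1).\tag{U}
$$
The second asks for a measurable matrix-valued Schwartz kernel $J$ with
$$
|J(x,y)|\le\frac c{|x-y|^d}\quad\text{and}\quad\mathfrak b(\varphi,\psi)=\int_\Gamma\int_\Gamma\langle J(x,y)\varphi(y),\psi(x)\rangle\,dy\,dx\tag{J}
$$
for all $\varphi,\psi\in H^{1/2}(\Gamma)$ with disjoint supports. Write $L(z)=\log(e|z|/\operatorname{Re}z)$.

**Theorem 1.2.** *Under the standing assumptions alone, (P) holds if and only if both (U) and (J) hold. In that case the estimates (a) and (b) of Theorem 1.1 are valid almost everywhere. If moreover $\mathcal N$ is self-adjoint, then so is (c), with $|z|$ replaced by $|z|L(z)$.*

*Condition (U) is automatic, and hence (P) is equivalent to (J), in each of the following cases:*

1. *$d=2$;*
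2. *$m=1$ and the $c_{kl}$ are real;*
3. *$\Gamma$ is of class $C^1$ and the $c_{kl}$ are uniformly continuous.*

We do not know whether the logarithm is needed in this generality. The last theorem shows that convex singularities are harmless, whereas the Dini condition cannot be weakened in general. In particular, Poisson bounds fail for the Laplacian on some $C^1$-domains.

**Theorem 1.3.** *(a) The conclusions of Theorem 1.1 hold for $-\Delta+V$, with $V\in L_\infty(\Omega,\mathbb C)$, on every bounded convex domain.*

*(b) Let $d\ge2$ and let $\omega$ be a concave modulus which is not Dini. Then (P) fails for the Laplacian on some bounded $C^{1,\omega}$-domain. It also fails for some scalar operator with real symmetric $C^\omega$-coefficients on a bounded $C^\infty$-domain.*

For symmetric Markov semigroups, the passage from an on-diagonal bound and a jump kernel bound to (P) is known; see Chen and Kumagai [CK] and Barlow, Grigor'yan and Kumagai [BGK]. Kajino and Murugan [KM] proved two-sided bounds relative to harmonic measure for real symmetric equations without lower-order terms. Thus for such equations, and for real time, (P) on Dini or convex domains can also be reached from these works. Their methods depend on positivity, which is absent here.

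We briefly describe the proof. As for jump processes, we remove the long-range part of $J$ and apply Davies' perturbation method [Dav] to the rest. We do this only on $L_2$. The long-range part is restored in an algebra of operators with polynomial off-diagonal decay, in the spirit of Jaffard [Jaf]. An iteration over time scales, related to Grigor'yan's argument for Gaussian bounds [Gri], then combines the $L_2$-bounds with (U). No $L_\infty$-bound for the semigroup is needed in advance.

We verify (U) by Morrey estimates, a method used for real principal coefficients by ter Elst and Wong [EW]. Condition (J) follows from a boundary gradient estimate. In contrast to [EO2] and [EO4], a commutator estimate enters only to remove $L(z)$ from (c). Its proof adapts the integration by parts behind Dahlberg's bilinear estimate [Dah], which was applied to commutators of $\mathcal N$ in [KLS] and [She].

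### Notation

Put $n=d-1$, $\delta=\operatorname{dist}(\cdot,\Gamma)$, $\Omega(x,r)=\Omega\cap B(x,r)$ and $\Gamma(x,r)=\Gamma\cap B(x,r)$. We write $y=(y',y_d)$ and $B_r^+=\{|y|<r,\ y_d>0\}$, and $B_r'$ is the flat part of $\partial B_r^+$. The principal part of $\mathfrak a$ is $\mathfrak a_0$, and $\mathfrak a^*$ is the adjoint form. Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\Omega$, $\mathfrak a$ and fixed parameters, but not on points, radii, times or functions.

A *modulus* is a bounded non-decreasing $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. It is *Dini* if $\int_0^1\omega(r)\frac{dr}r<\infty$. A bounded function $f$ is in $C^\omega$ if $|f(x)-f(y)|\lesssim\omega(|x-y|)$. The boundary is of class $C^{1,\omega}$ if it is locally the graph of a function with gradient in $C^\omega$.

## 2. Preliminaries

**The boundary form.** For $\rho\in(0,1]$ we norm $H^{1/2}(\Gamma)$ by
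$$
\|\varphi\|_{(\rho)}^2=[\varphi]^2+\rho^{-1}\|\varphi\|_2^2,\qquad[\varphi]^2=\int_\Gamma\int_\Gamma\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^d}\,dx\,dy .
$$
The embedding $W^{1,2}(\Omega)\subset L_2(\Omega)$ is compact and the trace is injective on the range of $\gamma$. So (1.1) and Ehrling's lemma provide $\mu',M'>0$ with
$$
|\mathfrak b(\varphi,\psi)|\lesssim\|\varphi\|_{(1)}\|\psi\|_{(1)},\qquad\operatorname{Re}\mathfrak b(\varphi,\varphi)\ge\mu'[\varphi]^2-M'\|\varphi\|_2^2.\tag{2.1}
$$
Let $\gamma_*$ be the lifting for $\mathfrak a^*$. If $\operatorname{Tr}u=\varphi$ and $\operatorname{Tr}v=\psi$, then
$$
\mathfrak b(\varphi,\psi)=\mathfrak a(\gamma\varphi,v)=\mathfrak a(u,\gamma_*\psi).\tag{2.2}
$$
Hence $\mathcal N^*$ is the Dirichlet-to-Neumann operator of $\mathfrak a^*$, and all our hypotheses are stable under taking adjoints.

Given a bounded linear functional $\ell$ on $W^{1,2}(\Omega)$, let $w_\ell\in W^{1,2}_0(\Omega)$ be the solution of $\mathfrak a(\cdot,w_\ell)=\ell$ on $W^{1,2}_0(\Omega)$. Its norm is controlled by that of $\ell|_{W^{1,2}_0}$. Testing with $\gamma\varphi-v$ gives
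$$
\ell(\gamma\varphi)=-\mathfrak a(v,w_\ell)\qquad\text{if }\operatorname{Tr}v=\varphi\text{ and }\ell(v)=0.\tag{2.3}
$$

To prove (J) it suffices to find, for all distinct $x,y\in\Gamma$, neighbourhoods of $y$ and $x$ such that
$$
|\mathfrak b(\varphi,\psi)|\lesssim|x-y|^{-d}\|\varphi\|_1\|\psi\|_1\tag{2.4}
$$
for $\varphi$ and $\psi$ supported in them. Indeed, the Dunford–Pettis theorem then gives local kernels. They agree on overlaps, and partitions of unity yield (J).

**Nets.** One has $|\Gamma(x,r)|\approx r^n$ for $x\in\Gamma$ and $r\le1$. A *$\rho$-net* is a maximal $\rho$-separated family $(x_i)$ in $\Gamma$. The sets $\Gamma(x_i,\rho)$ cover $\Gamma$, and a ball of radius $R\ge\rho$ contains $O((R/\rho)^n)$ points of the net. With a net we always fix a partition of unity $(\chi_i)$ on $\Gamma$ with $\operatorname{supp}\chi_i\subset\Gamma(x_i,2\rho)$ and $\operatorname{Lip}\chi_i\lesssim\rho^{-1}$.

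If scalar functions $h_i$ on $\Gamma$ have boundedly overlapping supports and $\|h_i\|_\infty+\rho\operatorname{Lip}h_i\le a$, then
$$
\sum_i\|h_i\varphi\|_{(\rho)}^2\lesssim a^2\|\varphi\|_{(\rho)}^2.\tag{2.5}
$$
This follows from $\int_\Gamma(1\wedge\rho^{-2}|x-y|^2)|x-y|^{-d}\,dx\lesssim\rho^{-1}$.

**Moduli.** In Sections 2–8 we replace a given modulus $\omega$ by $r\mapsto\sup_{s\ge1}s^{-1/4}\omega(sr)$. This is a larger modulus, bounded by a multiple of $\sum_{k\ge0}2^{-k/4}\omega(2^kr)$, so it is Dini if $\omega$ is. We may therefore assume that
$$
\omega(sr)\le s^{1/4}\omega(r)\qquad(s\ge1).\tag{2.6}
$$
In particular $r^{1/4}\lesssim\omega(r)$ for bounded $r$.

**Charts.** There are $r_0\in(0,1]$ and $\Lambda\ge1$ with the following property. For each $x\in\Gamma$, in suitable orthonormal coordinates centred at $x$, there is a $\Lambda$-bi-Lipschitz map $\Phi_x(y)=(y',y_d+\phi_x(y'))$ of $\mathbb R^d$ with $\Phi_x(0)=x$ such that, for $|y|<2\Lambda r_0$, one has $\Phi_x(y)\in\Omega$ if and only if $y_d>0$. We decrease $r_0$ when convenient.

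Write $\tilde u=u\circ\Phi_x$, and let $\tilde{\mathfrak a}$ and $\tilde c_{kl}$ be the transformed form and coefficients. If $\Gamma$ is $C^{1,\omega}$ and $c_{kl}\in C^\omega$, we arrange that $D\Phi_x(0)=I$ and that $D\Phi_x$ and $\tilde c_{kl}$ are in $C^\omega$, uniformly in $x$.

Let $W_r$ consist of the $v\in W^{1,2}(\mathbb R^d_+)$ which vanish outside $B_r^+$. By (1.1) and Poincaré's inequality,
$$
\operatorname{Re}\tilde{\mathfrak a}_0(v,v)\gtrsim\|\nabla v\|_2^2\qquad(v\in W_{r_0}).\tag{2.7}
$$
Also, (1.1) implies the Legendre–Hadamard condition, so $\tilde c_{dd}$ has a bounded inverse.

Two further standard facts will be used. If $r\le r_0$ and $\operatorname{Tr}u=0$ on $\Gamma(x,r)$, then
$$
\|u\|_{L_2(\Omega(x,r))}\lesssim r\|\nabla u\|_{L_2(\Omega(x,r))}.\tag{2.8}
$$
If $\rho\le r_0/8$ and $\varphi\in H^{1/2}(\Gamma)$ is supported in $\Gamma(x,2\rho)$, then $\varphi$ is the trace of a function $v$ with
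$$
\operatorname{supp}v\subset B(x,3\rho),\qquad\|\nabla v\|_2+\rho^{-1}\|v\|_2\lesssim\|\varphi\|_{(\rho)}.\tag{2.9}
$$
For the latter, flatten the boundary, dilate to $\rho=1$, extend and cut off.

## 3. Regularity at boundary points

Suppose for the moment that the $\tilde c_{kl}$ are continuous. The *frozen form* is the principal form with coefficients $\tilde c_{kl}(0)$. By dilation it also satisfies (2.7). If $h\in W^{1,2}(B_r^+)$ solves the frozen system with zero Dirichlet data or zero conormal data on $B_r'$, then
$$
\sup_{B^+_{r/2}}\big(|\nabla h|+r|\nabla^2h|\big)\lesssim r^{-d/2}\|\nabla h\|_{L_2(B_r^+)}.\tag{3.1}
$$
This is the classical $H^k$-regularity for coercive systems ([McL], Theorem 4.18), combined with Sobolev embedding and scaling.

We also use the following iteration lemma ([Gia], Lemma III.2.1). Let $f\ge0$ be non-decreasing, let $0<\beta<\alpha$, and suppose that
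$$
f(r)\le A\big((r/R)^\alpha+\varepsilon\big)f(R)+BR^\beta\qquad(0<r\le R\le R_0).
$$
If $\varepsilon\le\varepsilon_0(A,\alpha,\beta)$, then $f(r)\le c(A,\alpha,\beta)\big((r/R)^\beta f(R)+Br^\beta\big)$ in the same range.

Let $x\in\Gamma$ and $R\le r_0$. We call $u\in W^{1,2}(\Omega)$ a *Dirichlet solution at $(x,R)$* if $\operatorname{Tr}u=0$ on $\Gamma(x,R)$ and $\mathfrak a(u,\cdot)$ vanishes on $W^{1,2}_0(\Omega(x,R))$. Put $e(u;x,r)=r^{-d/2}\|\nabla u\|_{L_2(\Omega(x,r))}$. Consider the condition
$$
e(u;x,r)\lesssim e(u;x,R)\qquad(0<r\le R),\tag{D}
$$
required for all such $(x,R)$ and all Dirichlet solutions at $(x,R)$, both for $\mathfrak a$ and for $\mathfrak a^*$. Estimates of this kind under Dini conditions are well known (see [DEK]). We prove the version that we need by Campanato's method.

**Proposition 3.1.** *Under the hypotheses of Theorem 1.1, condition (D) holds. Moreover, if $u$ is a Dirichlet solution at $(x,R)$ and $r\le R$, then there is a constant matrix $P$ with $|P|\lesssim e(u;x,R)$ and*
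$$
r^{-d/2}\|\nabla u-P\|_{L_2(\Omega(x,r))}\lesssim\big((r/R)^{1/2}+\omega(r)\big)\,e(u;x,R).
$$

**Proof.** Let $\tau\in(0,\frac12)$ and $r_j=\tau^jR/\Lambda$. Write $\|\cdot\|_{[j]}$ for the quadratic mean over $B_{r_j}^+$, and let $p_j$ be the mean of $\partial_d\tilde u$ over this set. Put
$$
e_j=\|\nabla\tilde u\|_{[j]},\qquad X_j=\|\nabla(\tilde u-y_dp_j)\|_{[j]}=\min_{p\in\mathbb C^m}\|\nabla(\tilde u-y_dp)\|_{[j]}.
$$
Let $h\in\tilde u+W_0^{1,2}(B_{r_j}^+)$ solve the frozen system. Test both equations with $\tilde u-h$ and use Poincaré's inequality in the lower-order terms. This gives
$$
\|\nabla(\tilde u-h)\|_{[j]}\lesssim(\omega(r_j)+r_j)e_j\lesssim\omega(r_j)e_j.
$$
Apply (3.1) to $h-y_dp_j$. As the tangential derivatives of $h$ vanish at $0$, the choice $p=\partial_dh(0)$ yields
$$
X_{j+1}\le c\,\tau X_j+c\,\tau^{-d/2}\omega(r_j)e_j
$$
with $c$ independent of $\tau$. Fix $\tau$ with $c\tau\le\tau^{1/2}$. Then
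$$
X_k\lesssim\tau^{k/2}e_0+\sum_{j<k}\tau^{(k-j)/2}\omega(r_j)e_j.\tag{3.2}
$$
Since $|p_j|\le e_j$, we have $e_{j+1}\le e_j+\tau^{-d/2}X_j$. Summing and using (3.2), we get $e_k\lesssim e_0+\sum_{j<k}\omega(r_j)e_j$. The Dini condition and the discrete Gronwall lemma give $e_k\lesssim e_0$, which is (D).

Now (3.2) and (2.6) give $X_k\lesssim(\tau^{k/2}+\omega(r_k))e_0$. Since $|D\Phi_x-I|\lesssim\omega(r_k)$ on $B^+_{r_k}$, the second assertion follows for $r\le R/\Lambda^2$. For larger $r$ take $P=0$. ∎

The companion estimate for the Neumann problem is weaker, and needs less regularity.

**Lemma 3.2.** *In each of the three cases of Theorem 1.2 there is a $\beta_0>d-2$ such that*
$$
\int_{B_r^+}|\nabla h|^2\lesssim(r/R)^{\beta_0}\int_{B_R^+}|\nabla h|^2
$$
*whenever $0<r\le R\le r_0$, $h\in W^{1,2}(B_R^+)$ and $\tilde{\mathfrak a}_0(h,\cdot)$ vanishes on $W_R$.*

**Proof.** By (2.7), Caccioppoli's inequality holds for $h$ minus any constant. In Case 1, together with Poincaré's inequality on half-annuli, it gives
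$$
\int_{B_r^+}|\nabla h|^2\le c\int_{B^+_{2r}\setminus B_r^+}|\nabla h|^2\qquad(2r\le R).
$$
Hole filling provides a $\beta_0>0=d-2$.

In Case 2 the even reflection of $h$ solves a real uniformly elliptic equation in the full ball. Apply De Giorgi's theorem to its real and imaginary parts, and use the inequalities of Caccioppoli and Poincaré.

In Case 3 the data are $C^{1,\omega}$ and $C^\omega$ for some modulus $\omega$. Compare $h$ with the solution in $h+W_R$ of the frozen conormal problem. By (3.1),
$$
\int_{B_r^+}|\nabla h|^2\lesssim\big((r/R)^d+\omega(R)^2\big)\int_{B_R^+}|\nabla h|^2.
$$
For small $r_0$ the iteration lemma applies and gives $\beta_0=d-1$. ∎

## 4. On-diagonal bounds

**Proposition 4.1.** *In each of the three cases of Theorem 1.2, condition (U) holds and $S_z$ has a continuous kernel whenever $z\neq0$ and $|\arg z|<\theta_0$.*

**Proof.** Let $t\le r_0$ and $\|\varphi\|_2=1$. For $k\in\mathbb N_0$ put $u_k=\gamma(t^k\mathcal N^kS_t\varphi)$. Constants may depend on $k$. Holomorphy, (2.1) and (2.2) give
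$$
\|\nabla u_k\|_2^2+t^{-1}\|\operatorname{Tr}u_k\|_2^2\lesssim t^{-1},\qquad\mathfrak a(u_k,v)=t^{-1}(\operatorname{Tr}u_{k+1},\operatorname{Tr}v)\tag{4.1}
$$
for all $v\in W^{1,2}(\Omega)$. Fix $x\in\Gamma$ and define
$$
D_k(r)=\int_{B_r^+}|\nabla\tilde u_k|^2,\qquad E_k(r)=D_k(r)+r^{-1}\int_{B_r'}|\tilde u_k|^2 .
$$
Let $a_k(r)$ be the mean of $\tilde u_k$ over $B_r^+$. The trace and Poincaré inequalities show that
$$
E_k(r)\approx D_k(r)+r^{-2}\int_{B_r^+}|\tilde u_k|^2\approx D_k(r)+r^{d-2}|a_k(r)|^2.\tag{4.2}
$$
Let $H(\beta)$ be the statement that $E_k(r)\lesssim t^{-1}(r/t)^\beta$ for all $k$ and all $r\le t$. By (4.1), $H(-1)$ is true.

Assume $H(\beta)$ with $\beta\ge-1$, and let $R\le t$. By (4.1) and (4.2),
$$
|\tilde{\mathfrak a}_0(\tilde u_k,v)|\lesssim\Big(\frac Rt E_{k+1}(R)^{1/2}+R\,E_k(R)^{1/2}\Big)\|\nabla v\|_2\qquad(v\in W_R).
$$
So the $w\in W_R$ with $\tilde{\mathfrak a}_0(w,\cdot)=\tilde{\mathfrak a}_0(\tilde u_k,\cdot)$ on $W_R$ satisfies $\|\nabla w\|_2^2\lesssim t^{-1}(R/t)^{\beta+2}$. Lemma 3.2, applied to $\tilde u_k-w$, gives
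$$
D_k(r)\lesssim(r/R)^{\beta_0}D_k(R)+t^{-1}(R/t)^{\beta+2}\qquad(r\le R\le t).
$$
By the iteration lemma, $D_k(r)\lesssim t^{-1}(r/t)^{\beta'}$ whenever $0<\beta'<\beta_0\wedge(\beta+2)$. Consequently
$$
|a_k(r)-a_k(s)|\lesssim t^{-n/2}(r/t)^{(\beta'+2-d)/2}\qquad(r/2\le s\le r\le t),
$$
while $|a_k(t)|\lesssim t^{-n/2}$. If $\beta'<d-2$, then dyadic summation and (4.2) give $H(\beta')$.

After finitely many steps we can therefore choose $\beta'>d-2$. Then the dyadic sum converges, $|a_0(r)|\lesssim t^{-n/2}$, and
$$
r^{-n}\int_{B_r'}|\tilde u_0-a_0(r)|^2\lesssim r^{2-d}D_0(r)\lesssim t^{-n}(r/t)^{\beta'+2-d}.
$$
This is uniform in $x$. Lebesgue's differentiation theorem gives $\|S_t\|_{2\to\infty}\lesssim t^{-n/2}$, and by Campanato's criterion $S_t$ maps $L_2(\Gamma)$ boundedly into a Hölder space. The same holds for $S_t^*$. Now (U) follows by duality and the semigroup law. The factorisation $S_z=S_sS_{z-2s}S_s$, with $s>0$ small, gives a continuous kernel. ∎

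## 5. The Schwartz kernel

We first bound the conormal derivative of a Dirichlet solution.

**Lemma 5.1.** *Assume (D). If $u$ is a Dirichlet solution at $(x,R)$ and $v\in W^{1,2}(\Omega)$ is supported in $B(x,R/2)$, then*
$$
|\mathfrak a(u,v)|\lesssim e(u;x,R)\,\|\operatorname{Tr}v\|_1 .
$$
*The same is true for $\mathfrak a^*$.*

**Proof.** By density we may assume that $v$ is Lipschitz. Put $v_\rho=(1-\delta/\rho)^+v$. Then $v-v_\rho\in W^{1,2}_0(\Omega(x,R))$, so $\mathfrak a(u,v)=\mathfrak a(u,v_\rho)$.

Take a $\rho$-net with $\rho<R/8$. The set where $v_\rho\ne0$ is covered by the $\Omega(x_i,2\rho)$ with $x_i\in B(x,3R/4)$. For these points $u$ is a Dirichlet solution at $(x_i,R/4)$. So (D) and (2.8) give $\|u\|_{W^{1,2}(\Omega(x_i,2\rho))}\lesssim\rho^{d/2}e(u;x,R)$. Therefore
$$
|\mathfrak a(u,v_\rho)|\lesssim e(u;x,R)\sum_i\rho^d\big(\rho^{-1}|v(x_i)|+\|v\|_{C^{0,1}}\big)\lesssim e(u;x,R)\big(\|\operatorname{Tr}v\|_1+\rho\|v\|_{C^{0,1}}\big).
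$$
Let $\rho\downarrow0$. ∎

**Proposition 5.2.** *Condition (D) implies (J).*

**Proof.** Let $x,y\in\Gamma$ be distinct and put $R=r_0\wedge\frac12|x-y|$, so that $R\approx|x-y|$. Let $\varphi$ and $\psi$ be supported in $\Gamma(y,R/2)$ and $\Gamma(x,R/2)$, respectively. Then $\gamma\varphi$ is a Dirichlet solution at $(x,R)$. By (2.2) and Lemma 5.1,
$$
|\mathfrak b(\varphi,\psi)|\lesssim R^{-d/2}\|\nabla\gamma\varphi\|_{L_2(\Omega(x,R))}\|\psi\|_1.
$$
Let $\ell(v)=(\nabla v,F)$, where $\|F\|_2\le1$ and $F$ vanishes outside $\Omega(x,R)$. Then $w_\ell$ is a Dirichlet solution for $\mathfrak a^*$ at $(y,R)$, and $\|\nabla w_\ell\|_2\lesssim1$. Use (2.3) with an extension of $\varphi$ supported in $B(y,R/2)$. Lemma 5.1 gives $|\ell(\gamma\varphi)|\lesssim R^{-d/2}\|\varphi\|_1$. Taking the supremum over $F$, we obtain (2.4). ∎

## 6. The harmonic lifting

This section and the next are needed only for Statement (c) of Theorem 1.1 and its counterpart on convex domains.

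**Proposition 6.1.** *Let $\varphi\in H^{1/2}(\Gamma)$. If (D) holds, then*
$$
\int_{\{\delta\le R\}}|\gamma\varphi|^2\lesssim R\,\|\varphi\|_2^2\qquad(R>0).\tag{6.1}
$$
*In particular $\|\gamma\varphi\|_2\lesssim\|\varphi\|_2$. Under the hypotheses of Theorem 1.1 one also has*
$$
\int_\Omega\delta\,|\nabla\gamma\varphi|^2\lesssim\|\varphi\|_2^2.\tag{6.2}
$$

**Proof.** **Step 1.** Let $R\le r_0$ and $\ell(v)=(\nabla v,F)+(v/\delta,f)$, where $F$ and $f$ have $L_2$-norm at most one and vanish on $\{\delta\le R\}$. Put $w=w_\ell$. Hardy's inequality gives $\|\nabla w\|_2\lesssim1$. Moreover, $w$ is a Dirichlet solution for $\mathfrak a^*$ at $(x,R)$ for every $x\in\Gamma$.

Take a $\rho$-net with $\rho\le R/8$. Let $v_i$ extend $\chi_i\varphi$ as in (2.9), and put $e_i=e(w;x_i,R)$. By (2.3) and the overlap bound for the net,
$$
\ell(\gamma\varphi)=-\sum_i\mathfrak a(v_i,w),\qquad\sum_i\rho^ne_i^2\lesssim R^{-1}.\tag{6.3}
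$$
Lemma 5.1 gives $|\ell(\gamma\varphi)|\lesssim\sum_ie_i\rho^{n/2}\|\chi_i\varphi\|_2\lesssim R^{-1/2}\|\varphi\|_2$. Hence
$$
\int_{\{\delta>R\}}\big(|\nabla\gamma\varphi|^2+\delta^{-2}|\gamma\varphi|^2\big)\lesssim R^{-1}\|\varphi\|_2^2.\tag{6.4}
$$
Summation over dyadic layers gives (6.1).

**Step 2.** Now adopt the hypotheses of Theorem 1.1 and put $\varepsilon=(\rho/R)^{1/2}+\omega(\rho)$. Note that $\rho\lesssim\varepsilon$. Proposition 3.1 provides $P_i=(P_{i,k})_{k=1}^d$ with
$$
|P_i|\lesssim e_i,\qquad\|\nabla w-P_i\|_{L_2(\Omega(x_i,5\rho))}\lesssim\varepsilon\rho^{d/2}e_i.
$$
Let $\nu$ be the outer normal and set $q_i=\sum_{k,l}\nu_l(x_i)c_{kl}(x_i)^*P_{i,k}\in\mathbb C^m$.

In $\mathfrak a(v_i,w)$ we discard the lower-order terms, using (2.8) and (2.9). Next we replace $c_{kl}$ by $c_{kl}(x_i)$ and $\nabla w$ by $P_i$. Finally we apply the divergence theorem and replace $\nu$ by $\nu(x_i)$. Each of these errors is $O(\varepsilon\rho^{d/2}e_i\|\chi_i\varphi\|_{(\rho)})$, and what remains is $(\chi_i\varphi,q_i)$. With $q=\sum_i\chi_iq_i$, it follows from (6.3) and (2.5) that
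$$
|\ell(\gamma\varphi)|\lesssim|(\varphi,q)|+\varepsilon R^{-1/2}\rho^{1/2}\|\varphi\|_{(\rho)}.\tag{6.5}
$$
If $|x_i-x_j|\le4\rho$, then comparison on $\Omega(x_i,\rho)$ shows that $|q_i-q_j|\lesssim\varepsilon(e_i+e_j)$. On $\Gamma(x_i,\rho)$ the tangential gradient of $q$ is $\sum_j(q_j-q_i)\nabla\chi_j$. Hence (6.3) gives
$$
\|q\|_{H^1(\Gamma)}\lesssim\varepsilon\rho^{-1}R^{-1/2}.\tag{6.6}
$$

**Step 3.** Let $Q\ge I$ be the self-adjoint operator in $L_2(\Gamma)$ with domain $H^1(\Gamma)$ and $\|Q\varphi\|_2=\|\varphi\|_{H^1(\Gamma)}$. For $j\ge0$ let $\Pi_j$ be its spectral projection for $[2^j,2^{j+1})$. If $\varphi=\Pi_j\varphi$ and $\rho=2^{-j}$, then
$$
|(\varphi,q)|\le\rho\|\varphi\|_2\|q\|_{H^1(\Gamma)},\qquad\|\varphi\|_{(\rho)}\lesssim\rho^{-1/2}\|\varphi\|_2,
$$
the latter by interpolation.

For $2^{-k}\le r_0$ put $T_k=2^{-k/2}\mathbf 1_{\{\delta>2^{-k}\}}\nabla\gamma$. This operator is $L_2$-bounded by (6.4). If $j\ge k+3$, then (6.5) and (6.6) with $R=2^{-k}$ give
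$$
\|T_k\Pi_j\|_{2\to2}\lesssim2^{-(j-k)/2}+\omega(2^{-j}).
$$
If $j<k+3$, then $\|\nabla\gamma\varphi\|_2\lesssim\|\varphi\|_{(1)}$ gives $\|T_k\Pi_j\|_{2\to2}\lesssim2^{(j-k)/2}$.

The matrix $(2^{-|j-k|/2})$ is bounded on $\ell_2$. The matrix $(\mathbf 1_{j\ge k}\,\omega(2^{-j}))$ is Hilbert–Schmidt, because monotonicity gives
$$
\sum_j(j+1)\,\omega(2^{-j})^2\le\Big(\sum_j\omega(2^{-j})\Big)^2<\infty .
$$
So $\sum_k\|T_k\varphi\|_2^2\lesssim\sum_j\|\Pi_j\varphi\|_2^2=\|\varphi\|_2^2$ for all $\varphi$. Since $\sum_k2^{-k}\mathbf 1_{\{\delta>2^{-k}\}}\approx\delta$, this is (6.2). ∎

## 7. An $L_2$-commutator estimate

Consider the condition
$$
|\mathfrak b(g\varphi,\psi)-\mathfrak b(\varphi,g\psi)|\lesssim r\|\nabla^2g\|_\infty\|\varphi\|_2\|\psi\|_2,\tag{C}
$$
required for all $x\in\Gamma$, $r\le r_0$, $g\in C_c^\infty(B(x,r),\mathbb R)$ and $\varphi,\psi\in H^{1/2}(\Gamma)$. For Hölder coefficients, estimates of this type are in [She] and [EO4].

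**Proposition 7.1.** *Under the hypotheses of Theorem 1.1, condition (C) holds.*

**Proof.** Normalise $r\|\nabla^2g\|_\infty=\|\varphi\|_2=\|\psi\|_2=1$. Then $\|\nabla g\|_\infty\lesssim1$. Put $u=\gamma\varphi$ and $v=\gamma_*\psi$. By (2.2) the difference in (C) equals
$$
\mathfrak a(gu,v)-\mathfrak a(u,gv)=\sum_{k,l}\int_\Omega\big(\langle c_{kl}(\partial_lg)u,\partial_kv\rangle-\langle c_{kl}\partial_lu,(\partial_kg)v\rangle\big)+O(\|u\|_2\|v\|_2).
$$
The last term is $O(1)$ by (6.1). The two terms in the integral are interchanged by passing to $\mathfrak a^*$, so we treat only the first.

We work in the chart $\Phi_x$. Integrals are over $B^+_{\Lambda r_0}$, where $t:=y_d\approx\delta\circ\Phi_x$. Fix $l$ and put $f=((\partial_lg)u)\circ\Phi_x$. It suffices to prove that
$$
I_k(a):=\int\langle af,\partial_k\tilde v\rangle=O(1)
$$
for all $k$ and all matrix functions $a$ in a bounded subset of $C^\omega(B^+_{2\Lambda r_0})$.

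Proposition 6.1 and $\sum_j\omega(2^{-j})^2<\infty$ give
$$
\int t|\nabla\tilde v|^2+\int t|\nabla f|^2+\int t^{-1}\omega(t)^2|f|^2\lesssim1.\tag{7.1}
$$
Here the contribution of $\nabla^2g$ is at most a multiple of $r^{-1}\int_{\{\delta\le r\}}|u|^2\lesssim1$. In particular $\int\omega(t)|f||\nabla\tilde v|\lesssim1$. Thus changing $a$ by $O(\omega(t))$ changes $I_k(a)$ by $O(1)$.

Let $a^\sharp(y)$ be a smooth average of $a$ over $B(y,t/2)$. Then $|a-a^\sharp|+t|\nabla a^\sharp|\lesssim\omega(t)$. By (7.1), every function $h=a^\sharp f$ satisfies
$$
\int\big(t|\nabla h|^2+|h|^2\big)\lesssim1.\tag{7.2}
$$
Moreover $th\in W^{1,2}_0(B^+_{\Lambda r_0})$, because $ta^\sharp$ is Lipschitz and vanishes for $t=0$.

Let $k<d$ and $h=a^\sharp f$. Integration by parts and density give $\int\langle\partial_d(th),\partial_k\tilde v\rangle=\int\langle\partial_k(th),\partial_d\tilde v\rangle$. Hence
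$$
\int\langle h,\partial_k\tilde v\rangle=\int t\big(\langle\partial_kh,\partial_d\tilde v\rangle-\langle\partial_dh,\partial_k\tilde v\rangle\big)=O(1),
$$
and so $I_k(a)=O(1)$.

For $k=d$ take $h=(\tilde c_{dd}^{-1}a)^\sharp f$ and expand the identity $\tilde{\mathfrak a}(th,\tilde v)=0$. By (6.1), (7.1) and (7.2), the lower-order terms and the terms containing $t\nabla h$ are $O(1)$. Therefore $\sum_k\int\langle\tilde c_{kd}h,\partial_k\tilde v\rangle=O(1)$, and consequently
$$
I_d(a)+\sum_{k<d}I_k(\tilde c_{kd}\tilde c_{dd}^{-1}a)=O(1).
$$
The terms with $k<d$ have already been bounded. ∎

## 8. Proof of the Poisson bounds

In Lemma 8.1 and Propositions 8.2 and 8.3 we assume (J), but no regularity beyond the standing assumptions.

For $r\in(0,1]$ let $J_r$ be the operator with kernel $J(x,y)\mathbf 1_{|x-y|>r}$. Schur's test gives $\|J_r\|_{2\to2}\lesssim r^{-1}$. Let $\mathfrak b_r$ be the form of $\mathcal N_r=\mathcal N-J_r$. Then
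$$
|\mathfrak b_r(\varphi,\psi)|\lesssim\|\varphi\|_{(r)}\|\psi\|_{(r)},
$$
and $\mathfrak b_r(\varphi,\psi)=0$ if the supports are more than $r$ apart.

For $\xi\in\mathbb R^d$ with $|\xi|\le1/r$ let $U_\xi$ be multiplication by $x\mapsto e^{\xi\cdot x}$. The form of $U_{-\xi}\mathcal N_rU_\xi$ is $\mathfrak b+\mathfrak p$, where
$$
\mathfrak p(\varphi,\psi)=\mathfrak b_r(U_\xi\varphi,U_{-\xi}\psi)-\mathfrak b(\varphi,\psi).
$$

**Lemma 8.1.** *Uniformly for $0<\rho\le r\le1$ and $|\xi|\le1/r$,*
$$
|\mathfrak p(\varphi,\psi)|\lesssim\frac\rho r\|\varphi\|_{(\rho)}\|\psi\|_{(\rho)}+\frac1r\log\Big(\frac{er}\rho\Big)\|\varphi\|_2\|\psi\|_2.
$$
*If (C) holds and $r\le r_0/8$, then $|\mathfrak p(\varphi,\psi)|\lesssim r^{-1}\|\varphi\|_2\|\psi\|_2$.*

**Proof.** Put $\mathfrak q(\varphi,\psi)=\mathfrak b_\rho(U_\xi\varphi,U_{-\xi}\psi)-\mathfrak b_\rho(\varphi,\psi)$. Then
$$
\mathfrak p(\varphi,\psi)=\mathfrak q(\varphi,\psi)+\iint_{\rho<|x-y|\le r}(e^{\xi\cdot(y-x)}-1)\langle J(x,y)\varphi(y),\psi(x)\rangle\,dy\,dx-(J_r\varphi,\psi).
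$$
The kernel in the integral is $O(r^{-1}|x-y|^{-n})$. By Schur's test the last two terms are bounded by a multiple of $r^{-1}\log(er/\rho)\|\varphi\|_2\|\psi\|_2$.

Take a $\rho$-net and put $h_i(x)=e^{\xi\cdot(x-x_i)}$. Since $\mathfrak b_\rho$ has range $\rho$,
$$
\mathfrak q(\varphi,\psi)=\sum_{|x_i-x_j|\le5\rho}\big(\mathfrak b_\rho(h_i\chi_i\varphi,h_i^{-1}\chi_j\psi)-\mathfrak b_\rho(\chi_i\varphi,\chi_j\psi)\big).\tag{8.1}
$$
Each summand equals
$$
\mathfrak b_\rho\big((h_i-1)\chi_i\varphi,\,h_i^{-1}\chi_j\psi\big)+\mathfrak b_\rho\big(\chi_i\varphi,\,(h_i^{-1}-1)\chi_j\psi\big).
$$
Estimate (2.5) applies to $(h_i-1)\chi_i$ and $(h_i^{-1}-1)\chi_j$ with $a\lesssim\rho/r$, and to $\chi_i$ and $h_i^{-1}\chi_j$ with $a\lesssim1$. The Cauchy–Schwarz inequality proves the first assertion.

For the second, take $\rho=r$. Choose $g_i\in C_c^\infty(B(x_i,8r),\mathbb R)$ equal to $h_i$ on $B(x_i,7r)$, with $\|g_i\|_\infty+r^2\|\nabla^2g_i\|_\infty\lesssim1$. With $\psi_{ij}=h_i^{-1}\chi_j\psi$, the summand in (8.1) is
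$$
\mathfrak b_r(g_i\chi_i\varphi,\psi_{ij})-\mathfrak b_r(\chi_i\varphi,g_i\psi_{ij}).
$$
By (C) and the bound for $J_r$, this is $O(r^{-1}\|\chi_i\varphi\|_2\|\chi_j\psi\|_2)$. Now sum. ∎

For $r>0$ put $\Theta_r(x,y)=(1+|x-y|/r)^{-d}$ and
$$
|||T|||_{r,p\to q}=\sup_{x,y\in\Gamma}\Theta_r(x,y)^{-1}\|\mathbf 1_{\Gamma(x,r)}T\,\mathbf 1_{\Gamma(y,r)}\|_{p\to q}.
$$
Let $(x_i)$ be an $r$-net. Since $d>n$, one has $\sum_i\Theta_r(x,x_i)\lesssim1$. One of $|x-x_i|$ and $|x_i-y|$ is at least $\frac12|x-y|$, so
$$
\sum_i\Theta_r(x,x_i)\Theta_r(x_i,y)\lesssim\Theta_r(x,y).\tag{8.2}
$$
Partitioning $\Gamma$ into subsets of the $\Gamma(x_i,r)$, we deduce that
$$
|||T_1T_2|||_{r,p\to q}\lesssim|||T_1|||_{r,2\to q}\,|||T_2|||_{r,p\to2}.\tag{8.3}
$$

The next proposition is an $L_2$-version of the Poisson bound.

**Proposition 8.2.** *One has $|||S_z|||_{r,2\to2}\lesssim1$ for $\operatorname{Re}z>0$ and $|z|\le1$, in each of the following situations.*

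*(i) $|\arg z|\le\theta$ for a fixed $\theta<\theta_0$, and $r\ge|z|$.*

*(ii) $\mathcal N$ is self-adjoint and $r\ge|z|L(z)$.*

*(iii) $\mathcal N$ is self-adjoint, (C) holds and $r\ge|z|$.*

**Proof.** If $r>r_0/8$, then $\Theta_r\approx1$ and the claim is trivial. So let $r\le r_0/8$. We first show that $T_\zeta=U_{-\xi}e^{-\zeta\mathcal N_r}U_\xi$ satisfies
$$
\|T_{\tau z}\|_{2\to2}\lesssim1\qquad(0<\tau\le1,\ |\xi|\le1/r).\tag{8.4}
$$

*Situation (i).* Fix $\theta'\in(\theta,\theta_0)$. Let $|\arg\lambda|\le\frac\pi2+\theta'$ with $|\lambda|$ large. Then $\|(\lambda+\mathcal N)^{-1}\|_{2\to2}\lesssim|\lambda|^{-1}$. Let $X$ be $H^{1/2}(\Gamma)$ with the norm $\|\cdot\|_{(1/|\lambda|)}$, and let $X^*$ be its antidual. The embeddings $X\subset L_2\subset X^*$ have norm at most $|\lambda|^{-1/2}$.

By (2.1) and the Lax–Milgram lemma, $G=(|\lambda|+\mathcal N)^{-1}$ is bounded from $X^*$ to $X$, uniformly in $\lambda$. The identity
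$$
(\lambda+\mathcal N)^{-1}=G+(|\lambda|-\lambda)G^2+(|\lambda|-\lambda)^2\,G(\lambda+\mathcal N)^{-1}G
$$
gives the same for $(\lambda+\mathcal N)^{-1}$. If $r|\lambda|\ge1$, then Lemma 8.1 with $\rho=1/|\lambda|$ shows that $\mathfrak p$ has norm $O(\log(er|\lambda|)/(r|\lambda|))$ on $X$. A Neumann series therefore provides a constant $c_0$ such that
$$
\|(\lambda+U_{-\xi}\mathcal N_rU_\xi)^{-1}\|_{2\to2}\lesssim|\lambda|^{-1}\qquad\big(|\arg\lambda|\le\tfrac\pi2+\theta',\ |\lambda|\ge c_0/r\big).
$$
Represent $T_{\tau z}$ by the Cauchy integral over the boundary of $\{|\arg\lambda|\le\frac\pi2+\theta',\ |\lambda|\ge c_0/|\tau z|\}$. Since $|\tau z|\le r$, we obtain (8.4).

*Situation (ii).* Put $s=\operatorname{Re}z$ and $\rho=\varepsilon rs/|z|$, where $\varepsilon\in(0,1]$. As $\mathfrak b$ is symmetric, (2.1) and Lemma 8.1 give
$$
\operatorname{Re}\big(z(\mathfrak b+\mathfrak p)(\varphi,\varphi)\big)\ge(\mu'-c\varepsilon)s[\varphi]^2-\Big(M'+c\frac{|z|}r\big(L(z)+\log\tfrac1\varepsilon\big)\Big)\|\varphi\|_2^2 .
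$$
Fix $\varepsilon\le\mu'/c$. The right-hand side is then at least $-c'\|\varphi\|_2^2$. Differentiating $\tau\mapsto\|T_{\tau z}\varphi\|_2^2$ gives (8.4).

*Situation (iii).* The same lower bound follows from the second assertion of Lemma 8.1. So (8.4) holds in all three situations.

For $x\neq y$ choose $\xi=(y-x)/(r|x-y|)$ in (8.4). This yields
$$
\|\mathbf 1_{\Gamma(x,r)}e^{-\tau z\mathcal N_r}\mathbf 1_{\Gamma(y,r)}\|_{2\to2}\lesssim e^{-|x-y|/r},
$$
so $|||e^{-\tau z\mathcal N_r}|||_{r,2\to2}\lesssim1$. By (J) we also have $|||J_r|||_{r,2\to2}\lesssim r^{-1}$. Expand $S_z=e^{-z(\mathcal N_r+J_r)}$ in its Dyson–Phillips series and apply (8.3) to each term. Then
$$
|||S_z|||_{r,2\to2}\le\sum_{k\ge0}\frac{c^{k+1}}{k!}\Big(\frac{|z|}r\Big)^k\lesssim1.\qquad∎
$$

We now bring in the on-diagonal bound.

**Proposition 8.3.** *Assume in addition (U). Then for all $t\in(0,1]$ and $r\ge t$,*
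$$
|||S_t|||_{r,1\to2}+|||S_t|||_{r,2\to\infty}\lesssim t^{-n/2}.
$$

**Proof.** By duality it suffices to bound the first term. Fix $y\in\Gamma$ and define
$$
p_t(\varphi)=\sup_{x\in\Gamma}\,(t+|x-y|)^d\,t^{-n/2}\|\varphi\|_{L_2(\Gamma(x,t))}.
$$
Uniformly for $0<s\le t\le1$ we have
$$
p_t(S_s\varphi)\lesssim p_t(\varphi),\qquad p_t(\varphi)\lesssim t^d\|\varphi\|_\infty+p_s(\varphi).\tag{8.5}
$$
The first inequality follows from Proposition 8.2(i) and (8.2). In the second, the supremum norm takes care of the points with $|x-y|\le4t$. If $|x-y|>4t$, cover $\Gamma(x,t)$ by $O((t/s)^n)$ sets $\Gamma(x_i,s)$ with $|x_i-y|\ge\frac12|x-y|$, and add the squares of the norms.

Let $\|\varphi\|_1=1$ and put $f(t)=t^{-1}p_t(S_t\varphi)$. For $\varepsilon\in(0,1)$ write $S_t=S_{t-\varepsilon t}S_{\varepsilon t}$. Then (8.5) and (U) give
$$
f(t)\le c_1\varepsilon^{-n}+c_1\varepsilon f(\varepsilon t),
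$$
where $c_1\ge1$ is independent of $\varepsilon$. Fix $\varepsilon=1/(2c_1)$. By iteration,
$$
f(t)\le2c_1\varepsilon^{-n}+2^{-k}f(\varepsilon^kt)\qquad(k\in\mathbb N).
$$
Apply this to $\varphi=|\Gamma(y,s)|^{-1}\mathbf 1_{\Gamma(y,s)}\eta$, where $s=\varepsilon^kt$ and $\eta\in\mathbb C^m$ is a unit vector. By (8.5), $f(s)\lesssim s^{-1}p_s(\varphi)\lesssim1$. Hence $p_t(S_t\varphi)\lesssim t$, uniformly in $k$ and $y$.

By (U) the operator $S_t$ has a bounded kernel $K_t$. Almost every $y$ is a Lebesgue point of the $L_2$-valued function $y\mapsto K_t(\cdot,y)$. For such $y$, letting $k\to\infty$ gives
$$
\|K_t(\cdot,y)\|_{L_2(\Gamma(x,t))}\lesssim t^{-n/2}\Theta_t(x,y)\qquad(x\in\Gamma).
$$
Adding squares over a $t$-net, we find $\|K_t(\cdot,y)\|_2\lesssim t^{-n/2}$. If $|x-y|>4r$, then the covering argument above gives
$$
\|K_t(\cdot,y)\|_{L_2(\Gamma(x,r))}\lesssim r^{n/2}\,t\,|x-y|^{-d}\lesssim t^{-n/2}\Theta_r(x,y).
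$$
So the last bound holds for all $x$. Minkowski's inequality completes the proof. ∎

**Proof of Theorem 1.2.** Clearly (P) implies (U). For $\varphi,\psi\in H^{1/2}(\Gamma)$ one has $\mathfrak b(\varphi,\psi)=\lim_{t\downarrow0}t^{-1}(\varphi-S_t\varphi,\psi)$, by [Ouh], Lemma 1.56. Since (P) gives $t^{-1}|K_t(x,y)|\lesssim|x-y|^{-d}$, we obtain (2.4), and hence (J).

Conversely, assume (U) and (J). Put $s=\varepsilon(\operatorname{Re}z\wedge1)$ and $z'=z-2s$, with a fixed $\varepsilon\in(0,\frac14]$. Then $|z'|\le|z|$ and $L(z')\le2L(z)$. When $|\arg z|\le\theta<\theta_0$, we take $\varepsilon$ so small that $|\arg z'|\le\frac12(\theta+\theta_0)$. The factorisation $S_z=S_sS_{z'}S_s$, (8.3) and Proposition 8.3 give
$$
|K_z(x,y)|\lesssim s^{-n}\,|||S_{z'}|||_{r,2\to2}\,\Theta_r(x,y)\qquad(r\ge|z|)\tag{8.6}
$$
almost everywhere. Take $r=|z|$ for (a) and (b), and $r=2|z|L(z)$ for the self-adjoint estimate.

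If $|z|\le1$, then all three estimates follow from Proposition 8.2. If $|z|>1$, then $\Theta_r\approx1$, so $|||S_{z'}|||_{r,2\to2}\lesssim\|S_{z'}\|_{2\to2}$. This norm is $O(e^{c|z|})$ in the sector and $O(e^{-\lambda_1\operatorname{Re}z})$ in the self-adjoint case. For real $z=t$ it is $O(e^{-\lambda t})$ for each $\lambda<\lambda_1$, since the growth bound of a holomorphic semigroup equals its spectral bound.

The final assertion of the theorem is Proposition 4.1. ∎

**Proof of Theorem 1.1.** Proposition 4.1 gives (U) and the continuity of the kernel. Propositions 3.1 and 5.2 give (J). So (a) and (b) follow from Theorem 1.2. Condition (C) holds by Proposition 7.1. In the self-adjoint case Proposition 8.2(iii) therefore allows the choice $r=|z|$ in (8.6), and (c) follows. ∎

## 9. Convex domains and optimality of the Dini condition

**Proof of Theorem 1.3(a).** We are in Case 2 of Theorem 1.2. By the preceding proof it suffices to verify (D) and (C).

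Let $u$ be a Dirichlet solution at $(x,R)$. Choose coordinates with $x=0$ and $\Omega\subset\{y_d>0\}$, and put $s=R/2$. By Kato's inequality, $|u|$ is a subsolution of $-\Delta-\|V\|_\infty$. Local boundedness at the boundary ([GT], Theorem 8.25) and (2.8) give
$$
\sigma:=\sup_{\Omega(0,s)}|u|\lesssim R^{-d/2}\|u\|_{L_2(\Omega(0,R))}\lesssim R\,e(u;0,R).
$$
The function
$$
h(y)=\sigma\Big(\frac{2d\,y_d}s+\frac{|y'|^2-d\,y_d^2}{s^2}\Big)
$$
is non-negative on $B_s^+$ and at least $\sigma$ on the curved part of $\partial B_s^+$. If $r_0$ is small, then $-\Delta h=2\sigma s^{-2}\ge|Vu|$ on $\Omega(0,s)$. The maximum principle gives $\operatorname{Re}(e^{i\alpha}u)\le h$ there for all real $\alpha$. Hence $|u(y)|\lesssim|y|\,e(u;0,R)$ on $\Omega(0,s)$, and Caccioppoli's inequality yields (D).

Let $\mathfrak b^0$ and $\gamma^0$ be the form and the lifting for $V=0$. On every bounded Lipschitz domain,
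$$
|\mathfrak b^0(g\varphi,\psi)-\mathfrak b^0(\varphi,g\psi)|\lesssim\|g\|_{C^{0,1}(\Gamma)}\|\varphi\|_2\|\psi\|_2
$$
for real Lipschitz $g$ ([She], Theorem 1.1; see [EO2], Section 7, for this formulation). By (2.2),
$$
\mathfrak b(\varphi,\psi)-\mathfrak b^0(\varphi,\psi)=(V\gamma\varphi,\gamma^0\psi),
$$
and this form is bounded on $L_2(\Gamma)$ by (6.1). So (C) holds. ∎

The counterexample uses the classical fact that the boundary gradient estimate for harmonic functions can fail without a Dini condition; compare Widman [Wid].

**Proof of Theorem 1.3(b).** Put $\phi(s)=\int_0^s\omega$. The function $y'\mapsto\phi(|y'|)$ is convex and Lipschitz. Its gradient is in $C^\omega$ because $\omega$ is concave. Let $\Omega_0$ be a bounded connected $C^\infty$-domain with $\Omega_0\cap B(0,1)=B_1^+$. Put
$$
\Psi(y)=(y',y_d-\phi(|y'|)),\qquad\Omega=\Psi(\Omega_0).
$$
Then $\Omega$ is a $C^{1,\omega}$-domain. Near $0$ it is the complement of the convex set $\{y_d\le-\phi(|y'|)\}$.

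Consider the Laplacian on $\Omega$. Let $\varphi\ge0$ be a non-zero Lipschitz function on $\Gamma$ which vanishes near $0$. Then $u=\gamma\varphi$ is continuous on $\overline\Omega$ and positive in $\Omega$. For small $r$ define
$$
F(r)=r^{-1}\int_{\{|\vartheta|=1,\ \vartheta_d>0\}}u(r\vartheta)\,\vartheta_d\,d\vartheta .
$$

Each boundary point near $0$ is touched by an interior ball of fixed radius. Hopf's lemma therefore gives $u\gtrsim\delta$ near $0$. In particular $u(y',0)\gtrsim\phi(|y'|)$. Green's formula for $u$ and $y_d$ on $B_r^+$ gives
$$
-F'(r)=r^{-d-1}\int_{|y'|<r}u(y',0)\,dy'\gtrsim r^{-2}\phi(r/2)\gtrsim\frac{\omega(r/4)}r.
$$
As $\omega$ is not Dini, $F(r)\to\infty$ as $r\downarrow0$.

Suppose that (J) holds. Extended by zero, $u$ is continuous and subharmonic near $0$. Its Riesz measure $\mu_u=\Delta u$ satisfies
$$
\int v\,d\mu_u=-\mathfrak b(\varphi,v|_\Gamma)\lesssim\|v\|_{L_1(\Gamma)}
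$$
for smooth $v\ge0$ supported near $0$. So $\mu_u(B(0,s))\lesssim s^{d-1}$. Since $u(0)=0$, Jensen's formula gives
$$
\int_{|\vartheta|=1}u(r\vartheta)\,d\vartheta=\int_0^rs^{1-d}\mu_u(B(0,s))\,ds\lesssim r .
$$
Thus $F$ is bounded, which is a contradiction. Hence (J) fails, and so does (P) by Theorem 1.2.

Finally, pull the Laplacian back to $\Omega_0$ by $\Psi$. The resulting coefficient matrix $(D\Psi)^{-1}(D\Psi)^{-T}$ is real, symmetric, uniformly elliptic and in $C^\omega$. The two boundary forms correspond under $\Psi$, which preserves distances and surface measure up to bounded factors. So (J), and with it (P), fails on $\Omega_0$ as well. ∎

## References

[BGK] M. T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time. *J. Reine Angew. Math.* 626 (2009), 135–157.

[BO] S. Bechtel and E. M. Ouhabaz, Off-diagonal bounds for the Dirichlet-to-Neumann operator on Lipschitz domains. arXiv:2207.09115.

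[CK] Z.-Q. Chen and T. Kumagai, Heat kernel estimates for stable-like processes on $d$-sets. *Stochastic Process. Appl.* 108 (2003), 27–62.

[Dah] B. E. J. Dahlberg, Poisson semigroups and singular integrals. *Proc. Amer. Math. Soc.* 97 (1986), 41–48.

[Dav] E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels. *Amer. J. Math.* 109 (1987), 319–333.

[DEK] H. Dong, L. Escauriaza and S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: part II. *Math. Ann.* 370 (2018), 447–489.

[EO1] A. F. M. ter Elst and E. M. Ouhabaz, Analysis of the heat kernel of the Dirichlet-to-Neumann operator. arXiv:1302.4199.

[EO2] A. F. M. ter Elst and E. M. Ouhabaz, Dirichlet-to-Neumann and elliptic operators on $C^{1+\kappa}$-domains: Poisson and Gaussian bounds. arXiv:1705.10158.

[EO3] A. F. M. ter Elst and E. M. Ouhabaz, Analyticity of the Dirichlet-to-Neumann semigroup on continuous functions. arXiv:1707.07718.

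[EO4] A. F. M. ter Elst and E. M. Ouhabaz, Commutator estimates and Poisson bounds for Dirichlet-to-Neumann operators with variable coefficients. arXiv:2404.18272.

[EW] A. F. M. ter Elst and M. F. Wong, Hölder kernel estimates for Robin operators and Dirichlet-to-Neumann operators. arXiv:1910.07431.

[Gia] M. Giaquinta, *Multiple integrals in the calculus of variations and nonlinear elliptic systems*. Princeton University Press, 1983.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic partial differential equations of second order*. Second edition, Springer, 1983.

[GG] H. Gimperlein and G. Grubb, Heat kernel estimates for pseudodifferential operators, fractional Laplacians and Dirichlet-to-Neumann operators. *J. Evol. Equ.* 14 (2014), 49–83.

[Gri] A. Grigor'yan, Gaussian upper bounds for the heat kernel on arbitrary manifolds. *J. Differential Geom.* 45 (1997), 33–52.

[Jaf] S. Jaffard, Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990), 461–476.

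[KM] N. Kajino and M. Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains. arXiv:2312.08546.

[KLS] C. E. Kenig, F. Lin and Z. Shen, Periodic homogenization of Green and Neumann functions. *Comm. Pure Appl. Math.* 67 (2014), 1219–1262.

[McL] W. McLean, *Strongly elliptic systems and boundary integral equations*. Cambridge University Press, 2000.

[Ouh] E. M. Ouhabaz, *Analysis of heat equations on domains*. Princeton University Press, 2005.

[She] Z. Shen, Commutator estimates for the Dirichlet-to-Neumann map in Lipschitz domains. arXiv:1308.6226.

[Wid] K.-O. Widman, Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations. *Math. Scand.* 21 (1967), 17–37.
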